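# Logical limit laws for Mallows permutations with a varying parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller, Skerman and Verstraaten proved that Mallows permutations fail the first-order convergence law in the theory of two orders when $|q-1|<1/\log^*n$, and asked how far this window can be widened. We show that the boundary is computability. The law fails throughout every window that shrinks at a computable rate. Every window that shrinks more slowly than all computable rates contains a sequence $q(n)\to1$ for which the law holds. We classify the computable sequences $q(n)$ that obey the convergence law, and all sequences that obey the zero–one law. In the theory of one bijection we classify both laws for all sequences $q(n)$.

## 1. Introduction

Let $\Pi_{n,q}$ be the random permutation of $[n]$ that takes the value $\pi$ with probability proportional to $q^{\operatorname{inv}\pi}$, where $q>0$. We use the two first-order languages of [ABF]. The language TOOB has the relation $\pi(x)=y$. The language TOTO has the orders $x<_1y\iff x<y$ and $x<_2y\iff\pi(x)<\pi(y)$.

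Write $P_\varphi(n,q)=\mathbb P(\Pi_{n,q}\models\varphi)$. A sequence $q=q(n)$ obeys the *convergence law* if $P_\varphi(n,q(n))$ converges for every sentence $\varphi$. It obeys the *zero–one law* if, in addition, every limit is $0$ or $1$.

### Previous results

To my knowledge, the best previous results are those of Müller, Skerman and Verstraaten [MSV].

* In TOTO, every fixed $q\ne1$ obeys the convergence law but not the zero–one law. The convergence law fails if $|q(n)-1|<1/\log^*n$. The case $q=1$ is due to Foy and Woods [FW].
* In TOOB, every fixed $q<1$ obeys the zero–one law, and every fixed $q>1$ fails the convergence law. Compton [C] proved the convergence law for $q=1$.

The authors of [MSV] note that $\log^*$ can be replaced by certain slower functions. They ask how wide the TOTO window can be made, and whether it helps not to insist on a single sentence. They also ask what happens in TOOB when $q\to1$.

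### New results

A *computable rate* is a computable nonincreasing sequence of positive rationals tending to $0$.

**Theorem 1 (TOTO near $q=1$).**

(a) For every computable rate $\delta$ there is a sentence $\varphi$ such that
$$\liminf_n P_\varphi(n,q(n))=0,\qquad \limsup_n P_\varphi(n,q(n))=1\tag{1}$$
whenever $|q(n)-1|\le\delta(n)$ for all large $n$.

(b) Let $\Delta(n)$ be a sequence that eventually exceeds each computable rate. Then some nondecreasing sequence $q(n)\to1$, with $0<1-q(n)\le\Delta(n)$ for large $n$, obeys the convergence law.

(c) For every sentence $\varphi$ there is a computable rate $\delta<1$ such that $P_\varphi(n,1-\delta(n))$ converges. Thus the sentence in (a) must depend on $\delta$.

In (b) one can take $\Delta(n)=1/\min\{k:\mathrm{BB}(k)\ge n\}$, where BB is the busy beaver function. Windows covered by neither (a) nor (b) can behave either way (Remark 9).

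**Theorem 2 (classification for TOTO).**

(a) The convergence law holds in each of these cases:

1. $q\to q_0\in(0,\infty)\setminus\{1\}$;
2. $q\to0$, and $nq^k$ converges in $[0,\infty]$ for every integer $k\ge1$;
3. $1/q$ satisfies condition 2.

(b) Suppose that $q(n)$ is a computable sequence of reals, or that $1$ is not one of its limit points. Then the convergence law holds only in these three cases.

(c) An arbitrary sequence obeys the zero–one law if and only if, for $p=q$ or for $p=1/q$, either $np\to0$, or both $np\to\infty$ and $np^2\to0$.

By Theorem 1(b), the hypothesis in Theorem 2(b) cannot be dropped.

**Theorem 3 (classification for TOOB).** An arbitrary sequence $q(n)$ obeys the convergence law if and only if one of the following holds:

* **(A)** $nq^{k-1}\to\infty$ and $nq^k\to c\in[0,\infty)$ for some integer $k\ge1$;
* **(B)** $nq^k\to\infty$ for every $k$, and $n(1-q)\to+\infty$;
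* **(C)** $n(1-q)\to\beta\in\mathbb R$;
* **(D)** $q\to1$ and $n(q-1)\to+\infty$.

It obeys the zero–one law exactly in case (A) with $c=0$ and in case (B).

Convergence in case (C) follows quickly from a theorem of Mukherjee [M]. Case (D) is a new phase: the convergence law holds throughout $1/n\ll q-1\ll1$, although it fails for every fixed $q>1$. It rests on the following limit theorem, in which $C_\ell$ is the number of $\ell$-cycles of $\Pi_{n,q}$.

**Theorem 4.** Let $q\to1$. If $n(1-q)\to\infty$, then every $C_\ell\to\infty$ in probability. If $n(q-1)\to\infty$, then $C_\ell\to\infty$ in probability for even $\ell$, and the $C_\ell$ with $\ell$ odd converge jointly to independent Poisson variables with means $1/(2\ell)$.

He, Müller and Verstraaten [HMV] had found the value $1/2$ for the mean number of fixed points in the iterated limit $n\to\infty$, then $q\downarrow1$.

## 2. Preliminaries

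"Whp" means with probability tending to $1$. All asymptotic lemmas hold along any sequence of pairs $(n,q)$ with $n\to\infty$. Put $r(i)=n+1-i$. We use three standard facts; for the last two see [BP, Corollary 2.7 and Theorem 1.1].

* **(M1)** $\Pi_{n,q}^{-1}$ has the law of $\Pi_{n,q}$, and $r\circ\Pi_{n,q}$ has the law of $\Pi_{n,1/q}$. Also $\mathbb P(\Pi_{n,q}(1)=j)$ is proportional to $q^{j-1}$.
* **(M2)** The relative order of the first $N\le n$ entries of $\Pi_{n,q}$ has the law of $\Pi_{N,q}$.
* **(M3)** If $q<1$, then $\mathbb P(|\Pi_{n,q}(i)-i|\ge t)\le2q^t$.

Composing with $r$ reverses $<_2$. So in TOTO the sequences $q$ and $1/q$ obey the same laws.

### Blocks

A *cut* of $\pi$ is an index $t$ with $\pi([t])=[t]$. Splitting at the cuts writes $\pi$ uniquely as a direct sum $\oplus$ of indecomposable permutations, its *blocks*. An indecomposable permutation has a connected inversion graph, so if it has $j$ inversions then its size is at most $j+1$. The $(k+1)$-cycle $\gamma_k=23\cdots(k+1)1$ is indecomposable and has $k$ inversions.

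For $q<1$ put
$$(q)_n=\prod_{i=1}^n(1-q^i),\qquad w(\sigma)=(1-q)^{|\sigma|}q^{\operatorname{inv}\sigma}.$$
The weight $w$ is multiplicative under $\oplus$, and $\sum_{\sigma\in S_n}w(\sigma)=(q)_n$. Since $-\log(1-q^i)\le q^i/(1-q)$, we have $(q)_\infty\ge\exp(-(1-q)^{-2})$.

We recall the regenerative construction of [GO, BB]. Let $Z_1,Z_2,\dots$ be independent with $\mathbb P(Z_i=j)=(1-q)q^{j-1}$. Let $\Pi_\infty(i)$ be the $Z_i$-th smallest positive integer not used earlier. For $\sigma\in S_n$, the event $\Pi_\infty|_{[n]}=\sigma$ prescribes $Z_1,\dots,Z_n$, with $\sum(Z_i-1)=\operatorname{inv}\sigma$, so it has probability $w(\sigma)$. Hence $n$ is a cut with probability $(q)_n$, and conditionally on this, $\Pi_\infty|_{[n]}$ has the law of $\Pi_{n,q}$.

The process restarts at each cut. By the renewal theorem, $\Pi_\infty=B_1\oplus B_2\oplus\cdots$ with independent blocks, where $\mathbb P(B_i=\sigma)=w(\sigma)$ for indecomposable $\sigma$ and $\mathbb E|B_i|=1/(q)_\infty$.

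A block with $j$ inversions is determined by its list of values $Z_i-1$, padded with zeros to length $j+1$. So there are at most $\binom{2j}{j}\le4^j$ such blocks, and
$$\mathbb P(\operatorname{inv}B_1\ge k)=O_k(q^k)\qquad(q\to0).\tag{2}$$

**Lemma 5.** Suppose $\limsup q<1$. Fix $k\ge0$. For indecomposable $\sigma$ with $k$ inversions, let $N_\sigma$ count the blocks of $\Pi_{n,q}$ equal to $\sigma$.

(a) If $nq^k\to\infty$, then each $N_\sigma\to\infty$ in probability.

(b) If $nq^k\to c<\infty$, then whp no block has more than $k$ inversions, and the $N_\sigma$ converge jointly to independent Poisson variables of mean $c$.

*Proof.* The probability that $n$ is a cut of $\Pi_\infty$ is bounded below, and in (b) it tends to $1$. So it suffices to treat the blocks of $\Pi_\infty$ contained in $[n]$.

(a) Choose $J=o(n)$ with $Jq^k\to\infty$. By Markov's inequality, the first $J$ blocks lie in $[n]$ whp. The number of them equal to $\sigma$ is binomial with mean $Jw(\sigma)\to\infty$.

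(b) Here $q\to0$, so $\mathbb E\sum_{i\le n}(|B_i|-1)=o(n)$. Hence whp $[n]$ contains between $n-o(n)$ and $n$ blocks. Now use (2), the estimate $w(\sigma)\sim q^k$, and the Poisson limit of the multinomial distribution. ∎

### Types

Write $\pi\equiv_d\sigma$ if $\pi$ and $\sigma$ agree on all TOTO sentences of quantifier depth at most $d$.

* **(L1)** The relation $\equiv_d$ has finitely many classes [Li] and is a congruence for $\oplus$ [ABF, Proposition 28].
* **(L2)** $\sigma^{\oplus j}\equiv_d\sigma^{\oplus(j+1)}$ for $j\ge2^d$.

For (L2), Duplicator chooses summands by her winning strategy in the $d$-round Ehrenfeucht game on linear orders of sizes $j$ and $j+1$. Within the chosen summand she copies Spoiler's position.

## 3. Non-convergence near 1

Define the *scale* $m=m(n,q)=\min\{n,1/|\log q|\}$, with $m(n,1)=n$.

**Proposition 6.** For every computable $g:\mathbb N\to\mathbb N$ there is a TOTO sentence $\varphi$ with the following property. If for every large integer $x$ there is an $n$ with $x\le m(n,q(n))\le g(x)$, then (1) holds.

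We follow the scheme of [KS, SS1], which simulates second-order quantifiers on a small set. The use of $\pi^{-1}(1)$ to detect the scale comes from [MSV].

*Proof.* **Step 1: coding relations.** Fix $\pi\in S_n$ and a position $s$. Give each position $i>s$ a *label* in $\{0,1,\dots,s\}$. The label is the $x\le s$ for which $\pi(x)$ is largest subject to $\pi(x)<\pi(i)$, or $0$ if there is no such $x$.

An interval $I$ of positions to the right of $s$ *codes* an $a$-ary relation on $[s]$. It consists of the tuples in $[s]^a$ that occur as the labels of $a$ consecutive positions of $I$. For each $a$, membership in this relation is expressed by one TOTO formula, with $s$ and the endpoints of $I$ as parameters.

For a relation $R$, let $W_R$ be the word listing the tuples of $R$ in lexicographic order, with a $0$ at the start and after each tuple. An interval whose labels spell $W_R$ codes $R$.

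Put $D(\pi)=\min\{\pi^{-1}(1),\pi^{-1}(n)\}$. Call $\pi$ *$s$-rich* if $D(\pi)>s$ and every relation on $[s]$ of arity at most $s$ is coded by some interval. If the relative order of some initial segment of $\pi$ is $s$-rich, then so is $\pi$.

**Step 2: two estimates.** Generate uniform permutations from independent uniform variables $U_1,U_2,\dots$ on $[0,1]$. Given $U_1,\dots,U_s$, the later labels are independent and identically distributed, almost surely with full support. So almost surely every finite word occurs among them. Almost surely there are also later values below and above all of $U_1,\dots,U_s$.

It follows that the proportion of $s$-rich permutations in $S_N$ tends to $1$ as $N\to\infty$. Let $N(s)$ be the least $N>s$ for which it is at least $1-1/s$. This function is computable by exhaustive search.

If $m\ge N^2$, then $n\ge N$, and each value of $\Pi_{N,q}$ has probability at most $e/N!$. By (M2),
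$$\mathbb P(\Pi_{n,q}\text{ is not }s\text{-rich})\le e/s\qquad\text{if }m\ge N(s)^2.\tag{3}$$
We also have
$$\mathbb P(D(\Pi_{n,q})>t)\le e^{-t/m}\qquad\text{for integers }t\ge m.\tag{4}$$
This is trivial if $m=n$. Otherwise, by (M1), one of the two positions defining $D$ is a truncated geometric variable with ratio $e^{-1/m}$.

**Step 3: two sparse spectra.** Put $h(s)=s\,g(N(s)^2)$. Let $T(s)$ be the running time of a fixed machine computing $h(s)$. Define
$$s_1=1,\qquad s_{k+1}=s_k+h(s_k)+T(s_k).$$
Given $s$, we can decide whether it equals some $s_k$, and find $k$, in time polynomial in $s$. Indeed, compute the terms in turn, and stop when a term reaches $s$ or an evaluation of $h$ exceeds $s$ steps.

By the theorem of Jones–Selman and Fagin [JS, F], a set of positive integers in which membership of $s$ is decidable in time polynomial in $s$ is the set of sizes of the finite models of a relational first-order sentence. So there are sentences $\theta_0,\theta_1$ such that the finite models of $\theta_i$ have exactly the sizes $s_k$ with $k\equiv i\pmod 2$.

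**Step 4: the sentence.** Let $\psi_i(z)$ say that $z<D(\pi)$ and that some intervals to the right of $z$ code relations making $[z]$ a model of $\theta_i$. By Step 1 this is a TOTO formula. Put
$$\varphi:=\exists z\,\bigl(\psi_0(z)\wedge\neg\exists z'\,(z<_1z'\wedge\psi_1(z'))\bigr).$$

Let $k$ be so large that $s_k$ exceeds all arities in $\theta_0,\theta_1$. Suppose that $\pi$ is $s_k$-rich and $D(\pi)\le s_{k+1}$. Then $\psi_i(z)$ can hold only if $z=s_j$ with $j\le k$ and $j\equiv i \pmod 2$. By richness, $\psi_{k\bmod2}(s_k)$ does hold. Thus $\pi\models\varphi$ if and only if $k$ is even. By (3) and (4),
$$\bigl|P_\varphi(n,q)-\mathbf 1_{k\text{ even}}\bigr|\le e/s_k+e^{-s_k}\qquad\text{if }N(s_k)^2\le m\le g(N(s_k)^2).\tag{5}$$
By hypothesis, every large $k$ has an $n$ for which $m(n,q(n))$ lies in this range. These $n$ tend to infinity because $n\ge m$. ∎

**Proof of Theorem 1(a).** Let $g(x)$ be the least $n\ge x$ with $\delta(n)\le1/(2x)$. For large $x$, this $n$ satisfies $|\log q(n)|\le1/x$. So $x\le m(n,q(n))\le g(x)$, and Proposition 6 applies. ∎

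Proposition 6 also covers regular sequences with no assumption on their rate. Suppose that $q\to1$ and $|\log q(n+1)|\ge|\log q(n)|^2$ for large $n$. Then the scale tends to infinity and at most squares at each step. So the single sentence for $g(x)=x^2$ gives (1) for all such sequences.

## 4. Convergence near 1

We need a uniform version of the fixed-$q$ convergence law. The next lemma is standard semigroup theory. Its use here is modelled on the "persistent" types of Shelah and Spencer [SS2].

**Lemma 7.** For each $d$ there is a nonempty permutation $\kappa$ with $\kappa\oplus\tau\oplus\kappa\equiv_d\kappa$ for every, possibly empty, permutation $\tau$.

*Proof.* Let $M$ be the finite semigroup of classes of nonempty permutations. Choose an idempotent $e$ with $|eMe|$ minimal. Let $y\in eMe$ and $f=y^{2^d}$. By (L2), $fy=f$, so $f$ is idempotent. Since $fMf\subseteq eMe$, minimality gives $fMf=eMe$. Both $e$ and $f$ are identity elements of this set, so $e=f$. Hence $y=ey=fy=f=e$. Take $\kappa$ in the class $e$. ∎

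**Proposition 8.** For every TOTO sentence $\varphi$ there are a function $F_\varphi:(0,1)\to[0,1]$ and a positive integer $b$ such that, for all $n$ and all $q\in(0,1)$,
$$|P_\varphi(n,q)-F_\varphi(q)|\le\frac{K_\varphi(q)}n,\qquad K_\varphi(q)=\frac{b\exp((1-q)^{-2})}{q^b(1-q)^b}.\tag{6}$$
The function $F_\varphi$ is continuous, and $F_\varphi(q)$ can be computed to any precision from a rational $q$.

*Proof.* Take $\kappa$ from Lemma 7 for the depth $d$ of $\varphi$, and let $\kappa$ have $s$ blocks. Read $B_1,B_2,\dots$ in consecutive groups of $s$. Stop after the first group whose sum is $\kappa$, and let $\alpha$ be the sum of all blocks read. Construct $\alpha'$ independently in the same way, but placing the blocks from right to left.

Thus $\alpha$ ends with $\kappa$ and $\alpha'$ begins with $\kappa$. Each possible value $a$ of either variable has probability $w(a)$. By Wald's identity,
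$$\mathbb E|\alpha|=\mathbb E|\alpha'|=\frac{s}{w(\kappa)(q)_\infty}.$$
Define $F_\varphi(q)=\mathbb P(\alpha\oplus\alpha'\models\varphi)$.

For possible values $a,a'$ with $|a|+|a'|\le n$, consider the event that $\Pi_{n,q}=a\oplus\tau\oplus a'$ for some $\tau$. By the stopping rule, these events are disjoint. The event has probability
$$w(a)w(a')\frac{(q)_{n-|a|-|a'|}}{(q)_n}\ge w(a)w(a'),$$
and on it $\Pi_{n,q}\equiv_da\oplus a'$ by Lemma 7 and (L1).

Summing over $a,a'$ gives $P_\varphi(n,q)\ge F_\varphi(q)-\mathbb P(|\alpha|+|\alpha'|>n)$. The same holds for $\neg\varphi$. Markov's inequality now gives (6) with $b=\max\{2|\kappa|,\operatorname{inv}\kappa\}$. The last two claims follow from (6), since $P_\varphi(n,q)$ is continuous in $q$ and computable for rational $q$. ∎

We use the following *slowing construction*. Let $\Phi$ be a finite set of sentences. Let $t_1<t_2<\cdots$ be a computable sequence of rationals in $(0,1)$ tending to $1$. Compute integers $N_1<N_2<\cdots$ with $N_j\ge jK_\varphi(t_j)$ for all $\varphi\in\Phi$. Put $\delta(n)=1-t_j$ for $N_j\le n<N_{j+1}$, and $\delta(n)=1-t_1$ for $n<N_1$. Then $\delta$ is a computable rate, and $K_\varphi(1-\delta(n))/n\to0$ for each $\varphi\in\Phi$.

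**Proof of Theorem 1(b).** Enumerate the sentences as $\varphi_1,\varphi_2,\dots$. By compactness, there is a sequence of rationals increasing to $1$ along which every $F_{\varphi_i}$ has a limit $v_i$.

Fix $k$, and choose rationals $v_i'$ with $|v_i'-v_i|<1/k$ for $i\le k$. The set
$$\{t\in\mathbb Q\cap(0,1):|F_{\varphi_i}(t)-v_i'|<1/k\text{ for all }i\le k\}$$
has supremum $1$. By Proposition 8 it is computably enumerable. It therefore contains a computable sequence increasing to $1$.

The slowing construction gives a computable rate $\delta_k$ such that, for $i\le k$,
$$|F_{\varphi_i}(1-\delta_k(n))-v_i|<2/k\quad\text{for all }n,\qquad K_{\varphi_i}(1-\delta_k(n))/n\to0.$$
By the hypothesis on $\Delta$, we can choose $n_1<n_2<\cdots$ such that, for $n\ge n_k$ and $i\le k$,
$$\delta_k(n)\le\min\{\Delta(n),1/k\},\qquad K_{\varphi_i}(1-\delta_k(n))\le n/k.$$

Set $q(n)=1-\delta_k(n)$ for $n_k\le n<n_{k+1}$, and $q(n)=1/2$ for $n<n_1$. Then $q(n)\to1$ within the required window, and for every $i$,
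$$F_{\varphi_i}(q(n))\to v_i,\qquad K_{\varphi_i}(q(n))/n\to0.$$
These properties persist if we replace $q(n)$ by $\max_{n'\le n}q(n')$, because the maximum is attained at an index $n'\le n$ that tends to infinity. By (6), $P_{\varphi_i}(n,q(n))\to v_i$ for every $i$. ∎

**Proof of Theorem 1(c).** By the slowing construction and (6), it suffices to find a computable increasing sequence of rationals $t_j\to1$ along which $F_\varphi$ converges. If $F_\varphi$ has a limit at $1$, any such sequence works.

Otherwise fix a rational $v$ strictly between the lower and upper limits of $F_\varphi$ at $1$. By continuity, $F_\varphi$ takes the value $v$ arbitrarily close to $1$. So, starting from $t_0=0$, a search finds rationals $t_j\in(\max\{t_{j-1},1-1/j\},1)$ with $|F_\varphi(t_j)-v|<1/j$. ∎

**Remark 9.** Windows that are narrow only infinitely often can behave either way.

Take $t_j\uparrow1$ along which all $F_\varphi$ converge, and put $N_j=\lceil\exp((1-t_j)^{-3})\rceil$. Let $q(n)=t_j$ for $N_j\le n<N_{j+1}$. By (6) this sequence obeys the convergence law, although $1-q(n)=O((\log n)^{-1/3})$ along a subsequence.

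In the other direction, apply (5) with $g(x)=x$. It shows that (1) is already forced by requiring $|q(n)-1|\le1/(2n)$ at the points $n=N(s_k)^2$, for an arbitrarily sparse set of $k$ containing infinitely many of each parity.

## 5. The classification for TOTO

When $q\to0$ we use Markov chains with varying transition probabilities, as Lynch [Ly] did for random words. The next lemma is a form of the time-scale decomposition of [CWSC]. It uses two classical facts.

* If a matrix $A(q)$ is analytic at $0$ and the spectrum of $A(0)$ is split into two disjoint sets, then an analytic change of basis near $0$ makes $A(q)$ block diagonal accordingly [K, Chapter II].
* Every eigenvalue $\lambda$ of a stochastic matrix of order at most $N$, where $N\ge3$, satisfies $|\operatorname{Im}\lambda|\le\cot(\pi/N)(1-\operatorname{Re}\lambda)$ [DD].

**Lemma 10.** Let $Q(q)$ be a matrix of polynomials that is stochastic for small $q\ge0$, and suppose that $Q(0)^n$ converges. If $q\to0$ and $nq^k$ converges in $[0,\infty]$ for every $k$, then $Q(q)^n$ converges.

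*Proof.* Split off the eigenvalue $1$ of $Q(0)$. The other eigenvalues have modulus less than $1$, so the $n$-th power of their block tends to $0$. The remaining block is the identity at $q=0$, so it equals $e^{A(q)}$ with $A$ analytic and $A(0)=0$. There is a constant $C$ such that, for all small $q>0$:

(i) $\|e^{tA(q)}\|\le C$ for all $t\ge0$;

(ii) every eigenvalue $z$ of $A(q)$ satisfies $|\operatorname{Im}z|\le-C\operatorname{Re}z$.

Property (i) holds because powers of stochastic matrices are bounded. Property (ii) follows from the eigenvalue bound above and $\log\lambda\sim\lambda-1$ as $\lambda\to1$.

We show by induction on the dimension that $e^{nA(q)}$ converges for every analytic $A$ satisfying (i) and (ii). This is clear if $A$ vanishes identically. Otherwise write $A(q)=q^kB(q)$ with $B(0)\ne0$. If $nq^k\to c<\infty$, the limit is $e^{cB(0)}$.

Suppose $nq^k\to\infty$. By rescaling and continuity, $B(0)$ satisfies (i) and (ii). By (i) it is not nilpotent, and by (ii) its nonzero eigenvalues have negative real part. Split $B$ into blocks $B_0$ and $B_1$, belonging to the zero and nonzero eigenvalues of $B(0)$. Then $e^{nq^kB_1(q)}\to0$. The block $q^kB_0(q)$, if present, satisfies (i) and (ii) and has smaller dimension. ∎

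**Proof of Theorem 2(a).** By symmetry assume $q<1$. Case 1 follows from (6) and the continuity of $F_\varphi$. In case 2, fix a sentence $\varphi$ of depth $d$.

Suppose first that $nq^k\to0$ for some $k$. Reveal $Z_1,Z_2,\dots$ one at a time. Record the $\equiv_d$-class of the sum of the completed blocks, and the list of values $Z_i$ since the last cut. If the sum of the $Z_i-1$ in the current block ever reaches $k$, move instead to an absorbing state.

Continuing a recorded list with $1$'s completes it to a block with fewer than $k$ inversions. So only finitely many lists occur, and we have a finite Markov chain. Its transition matrix $Q(q)$ is polynomial in $q$. At $q=0$ the chain completes the current block and then appends blocks of size one. By (L1) and (L2) its state is eventually constant, so $Q(0)^n$ converges.

By (2), the chain is absorbed by time $n$ with probability $O(nq^k)=o(1)$. Also $n$ is a cut whp. Hence $P_\varphi(n,q)$ is a fixed sum of entries of $Q(q)^n$, up to $o(1)$. It converges by Lemma 10.

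In the remaining case, $nq^k\to\infty$ for all $k$. Put $n'=\lceil q^{-b-1}\rceil$. By (6),
$$P_\varphi(n,q)=F_\varphi(q)+o(1)=P_\varphi(n',q)+o(1),$$
and the pairs $(n',q)$ fall under the case just treated. ∎

**Proof of Theorem 2(b).** Assume the convergence law. Suppose that $q$ is computable and has $1$ as a limit point. Given $x$, search for an $n\ge x$ with $|q(n)-1|<1/(2x)$, and call it $g(x)$. Proposition 6 then gives a contradiction. So under either hypothesis, $1$ is not a limit point.

By (M1), the TOTO properties $\pi(1)=1$ and $\pi(1)=n$ have probabilities $(1-q)^++O(1/n)$ and $(1-1/q)^++O(1/n)$, uniformly in $q$. Hence $q$ converges in $[0,\infty]$.

By symmetry it remains to treat $q\to0$. Along any subsequence with $nq^k\to c\in[0,\infty]$, the TOTO property "$\gamma_k$ is a block" has limiting probability $1-e^{-c}$, by Lemma 5. So $nq^k$ converges. ∎

**Proof of Theorem 2(c).** Assume the zero–one law. The property $\pi(1)>\pi(2)$ has probability $q/(1+q)$, so by symmetry we may assume $q\to0$. By the preceding paragraph, each of $nq$ and $nq^2$ tends to $0$ or to $\infty$.

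Suppose $nq^2\to\infty$. Then whp both $231$ and $312$ occur as blocks. Inverting a permutation exchanges these two blocks and keeps the order of the blocks. By (M1), the probability that $231$ occurs first tends to $1/2$, a contradiction. This proves necessity.

Conversely, if $nq\to0$ then $\Pi_{n,q}$ is the identity whp, and (L2) applies. Now let $nq\to\infty$ and $nq^2\to0$. By Lemma 5, whp every block is $1$ or $21$, and there are at least $2^d$ blocks $21$.

Among $B_1,\dots,B_n$, the expected number of pairs of nontrivial blocks with indices at distance at most $2^d$ is $O(nq^2)=o(1)$. By (M3), the first and last $2^d$ points are fixed whp. So whp
$$\Pi_{n,q}=\mathrm{id}_{a_0}\oplus(21\oplus\mathrm{id}_{a_1})\oplus\cdots\oplus(21\oplus\mathrm{id}_{a_j})$$
with $j,a_0,\dots,a_j\ge2^d$. All such permutations are $\equiv_d$-equivalent, by (L1) and (L2). ∎

## 6. Short cycles

In this section $\varepsilon\to0$, $n\varepsilon\to\infty$, $p=e^{-\varepsilon}$ and $\Sigma=\Pi_{n,p}$. Put
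$$\hat\imath=\varepsilon\Bigl(i-\frac{n+1}2\Bigr),\qquad f(x)=\frac{e^x}{(1+e^x)^2}.$$
The function $f$ is an even probability density. For $k$-tuples $\mathbf i,\mathbf j$ in $[n]$, each with distinct entries, write $P(\mathbf i,\mathbf j)=\mathbb P(\Sigma(i_a)=j_a\text{ for all }a)$.

**Proposition 11.** Fix $k$.

(a) Uniformly over all tuples, $P(\mathbf i,\mathbf j)=O\bigl(\varepsilon^k\exp(-\max_a|\hat\imath_a-\hat\jmath_a|)\bigr)$.

(b) If $\hat\imath_a\to x_a\in\mathbb R$ and $\hat\jmath_a\to y_a\in\mathbb R$ for each $a$, then $\varepsilon^{-k}P(\mathbf i,\mathbf j)\to\prod_af(x_a-y_a)$.

We pass from a law of large numbers to point probabilities by equicontinuity, as Mukherjee [M] did for bounded $n\varepsilon$.

*Proof.* **Step 1: equicontinuity.** Suppose that corresponding entries of $(\mathbf i,\mathbf j)$ and $(\mathbf i',\mathbf j')$ differ by at most $D$. Consider the permutation that sends each $j_a$ to $j'_a$ and is increasing on the remaining points. Each $j_a$ forms at most $D+k$ inversions with the remaining points, so there are at most $k(D+2k)$ inversions in all. The same applies to $\mathbf i'$ and $\mathbf i$.

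Composing on the left and right with these two permutations gives a bijection between the two events. Since $\operatorname{inv}$ is subadditive and invariant under inversion,
$$|\log P(\mathbf i,\mathbf j)-\log P(\mathbf i',\mathbf j')|\le2\varepsilon k(D+2k).\tag{7}$$

**Step 2: proof of (a).** There are at least $(1/\varepsilon-k)^k$ tuples $\mathbf j'$ with all $|j_a'-j_a|\le1/\varepsilon$. By (7), each $P(\mathbf i,\mathbf j')$ is at least a constant times $P(\mathbf i,\mathbf j)$. For every $a$, their sum is at most
$$\mathbb P\bigl(|\Sigma(i_a)-i_a|\ge|i_a-j_a|-1/\varepsilon\bigr)\le2e^{1-|\hat\imath_a-\hat\jmath_a|},$$
by (M3). This proves (a).

**Step 3: a law of large numbers.** Let $H=|\Sigma([i])\cap[j]|$, where $\hat\imath\to x$ and $\hat\jmath\to y$. The probability that $\Sigma([i])=S$ is proportional to $p$ raised to the number of pairs $u>v$ with $u\in S$ and $v\notin S$. In terms of Gaussian binomial coefficients this gives the known formula (compare [BC])
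$$\mathbb P(H=h)\ \propto\ p^{(i-h)(j-h)}\binom jh_p\binom{n-j}{i-h}_p.$$
Therefore
$$\frac{\mathbb P(H=h+1)}{\mathbb P(H=h)}=p\,\frac{(p^{-(i-h)}-1)(p^{-(j-h)}-1)}{(1-p^{h+1})(1-p^{n-i-j+h+1})}.$$
This ratio decreases in $h$ on the support of $H$. If $\hat h\to z<\min\{x,y\}$, both exponents in the denominator are asymptotic to $n/2$, so the ratio tends to $(e^{x-z}-1)(e^{y-z}-1)$. That expression is strictly decreasing in $z$, and it equals $1$ at
$$z=G(x,y):=-\log(e^{-x}+e^{-y}).$$

Fix a small $\eta>0$. There is $\rho<1$ such that, for large $n$, the ratio is at most $\rho$ when $\hat h\ge G+\eta$ and at least $1/\rho$ when $\hat h\le G-\eta$. Hence
$$\mathbb P(|\hat H-G|>2\eta)=O(\rho^{\eta/\varepsilon})\to0.$$

Now $\partial_x\partial_yG=f(x-y)$. For a fixed axis-parallel square $Q$, let $N_Q$ count the points $(\hat\imath,\widehat{\Sigma(i)})$ in $Q$. Inclusion–exclusion at the corners gives $\varepsilon N_Q\to\iint_Qf(x-y)\,dx\,dy$ in probability. Also $\varepsilon N_Q$ is deterministically bounded.

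**Step 4: proof of (b).** Let $Q_a$ be the square of side $\eta$ centred at $(x_a,y_a)$. Count the $k$-tuples of distinct points of $\Sigma$ whose $a$-th point lies in $Q_a$. The count is $\prod_aN_{Q_a}-O(\varepsilon^{1-k})$. So by Step 3 its expectation is asymptotic to
$$\varepsilon^{-k}\prod_a\iint_{Q_a}f(x-y)\,dx\,dy.$$
The expectation is also a sum of $(1+o(1))(\eta/\varepsilon)^{2k}$ terms $P(\mathbf i',\mathbf j')$. By (7), each term is within a factor $e^{O(\eta)+o(1)}$ of $P(\mathbf i,\mathbf j)$. Let $n\to\infty$ and then $\eta\to0$. ∎

**Proof of Theorem 4.** Take $\varepsilon=|\log q|$. If $q<1$, write $\Pi_{n,q}=\Sigma$ and put $s=-1$. If $q>1$, write $\Pi_{n,q}=r\circ\Sigma$ and put $s=1$. Note that $\widehat{r(j)}=-\hat\jmath$.

Let $C_\ell^A$ count the $\ell$-cycles contained in $\{i:|\hat\imath|\le A\}$. Consider a joint factorial moment of these counts, of orders $u_\ell$, and put $k=\sum\ell u_\ell$. It equals $\prod\ell^{-u_\ell}$ times a sum of probabilities $P(\mathbf i,\mathbf j)$ over the $k$-tuples $\mathbf i$ of distinct indices in this range. Here $\mathbf j$ is obtained from $\mathbf i$ by shifting cyclically within each proposed cycle, and then applying $r$ if $q>1$.

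Write the sum as the integral of the step function equal to $\varepsilon^{-k}P(\mathbf i,\mathbf j)$ on the cube of side $\varepsilon$ centred at $(\hat\imath_1,\dots,\hat\imath_k)$. For finite $A$, Proposition 11 and dominated convergence show that the moment tends to $\prod(\lambda_\ell^A)^{u_\ell}$, where
$$\lambda_\ell^A=\frac1\ell\int_{[-A,A]^\ell}\prod_{a=1}^\ell f(x_a+sx_{a+1})\,dx,\qquad x_{\ell+1}=x_1.$$
So the $C_\ell^A$ converge to independent Poisson variables with these means.

If $s=-1$, the integrand is bounded below on the unit neighbourhood of the diagonal, so $\lambda_\ell^A\to\infty$ as $A\to\infty$. If $s=1$ and $\ell$ is even, the substitution $x_a\mapsto(-1)^ax_a$ gives the same integral. Since $C_\ell\ge C_\ell^A$, in both cases $C_\ell\to\infty$ in probability.

Now let $s=1$, and consider moments involving only odd cycles. For odd $\ell$,
$$2x_1=\sum_{a=1}^\ell(-1)^{a-1}(x_a+x_{a+1}).$$
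Hence $\max_a|x_a+x_{a+1}|\ge(2/\ell)\max_a|x_a|$. Proposition 11(a) therefore supplies the integrable majorant $O(e^{-2\|x\|_\infty/k})$ on all of $\mathbb R^k$, and the argument above applies with $A=\infty$. The linear map $(x_a)\mapsto(x_a+x_{a+1})$ has determinant $2$ for odd $\ell$. Since $\int f=1$, we get $\lambda_\ell^\infty=1/(2\ell)$. ∎

## 7. The classification for TOOB

We now prove Theorem 3. Let $L$ be the length of the longest cycle. Regard $X_n=(L,C_1,C_2,\dots)$ as a random element of the compact space $\{0,1,\dots,\infty\}^{\mathbb N}$.

### Reduction to cycle counts

Hanf's theorem [Li, Chapter 4] says that, in structures of bounded degree, the truth of a sentence depends only on the numbers of neighbourhoods of each type, for some fixed radius and counted up to some fixed threshold. In a permutation such a neighbourhood is a short cycle or a path of fixed length. So each sentence is determined, for some $h$, by
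$$\min\{L,h+1\}\quad\text{and}\quad\min\{C_\ell,h\}\quad(\ell\le h).$$
Conversely, these quantities are definable. Thus the convergence law holds if and only if $X_n$ converges in distribution. The zero–one law holds if and only if, in addition, the limit is deterministic.

### The limits in cases (A)–(D)

*Case (A).* Lemma 5(a), applied to $\gamma_0,\dots,\gamma_{k-1}$, gives $C_1,\dots,C_k\to\infty$. By Lemma 5(b), whp all blocks have size at most $k+1$, and $C_{k+1}$ tends to a Poisson variable of mean $a_kc$. Here $a_k\ge1$ is the number of $(k+1)$-cycles in $S_{k+1}$ with $k$ inversions. Whp $L=k+\mathbf 1_{C_{k+1}>0}$.

*Case (B).* Every subsequence has a further subsequence on which $\limsup q<1$ or $q\to1$. By Lemma 5(a) or Theorem 4 respectively, all coordinates of $X_n$ tend to infinity.

*Case (C).* Mukherjee [M] proved that the $C_\ell$ converge jointly to independent Poisson variables with means
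$$\lambda_\ell(\beta)=\frac1\ell\int_{[0,1]^\ell}\rho_\beta(x_1,x_2)\cdots\rho_\beta(x_\ell,x_1)\,dx.$$
Here $\rho_0=1$, and for $\beta\ne0$, $\rho_\beta$ is Starr's density [S]:
$$\rho_\beta(x,y)=\frac{(\beta/2)\sinh(\beta/2)}{\bigl(e^{\beta/4}\cosh(\beta(x-y)/2)-e^{-\beta/4}\cosh(\beta(x+y-1)/2)\bigr)^2}.$$
It is positive and continuous, with uniform marginals. So $\ell\lambda_\ell(\beta)\ge\min\rho_\beta>0$. In particular $\sum_{\ell\text{ odd}}\lambda_\ell(\beta)=\infty$, and $L\to\infty$ in probability.

We also need that the limit determines $\beta$. Put $b=\beta/2\ne0$ and $a=e^b$. Using
$$\frac d{du}\frac{\sinh u}{a-\cosh u}=\frac{a^2-1}{(a-\cosh u)^2}-\frac a{a-\cosh u},$$
we obtain
$$\lambda_1(\beta)=\frac{a^2-1}2\int_0^b\frac{du}{(a-\cosh u)^2}=\frac12+\frac a2\int_0^b\frac{du}{a-\cosh u}.$$
Substituting $u=bt$ gives
$$\lambda_1(\beta)=\frac12+\int_0^1\Bigl(\int_0^{1-t}e^{-bv}\,dv+\int_0^{1+t}e^{-bv}\,dv\Bigr)^{-1}dt.$$
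This formula is also valid at $\beta=0$, and it is strictly increasing in $\beta$.

*Case (D).* Theorem 4 gives the limit, with $L\to\infty$.

So $X_n$ converges in all four cases. The limit is deterministic exactly in (A) with $c=0$ and in (B). Different cases, or different values of $(k,c)$ or $\beta$, give different limit laws. Under each of these laws,
$$Y:=\sum_{\ell\text{ odd}}\ell\,C_\ell=\infty\quad\text{almost surely.}\tag{8}$$

### The remaining case

Let **(E)** be the condition $\liminf q>1$. We show that $Y$ is tight under (E), using symmetric pairs of cuts as in [HMV].

Write $\Pi_{n,q}=r\circ\Sigma$, where $\Sigma=\Pi_{n,p}$ and $p=1/q\le p_0<1$. Put $u=(p)_\infty\ge(p_0)_\infty>0$. For $0=t_0<t_1<\dots<t_{j+1}=n$, the probability that $t_1,\dots,t_j$ are all cuts of $\Sigma$ is
$$\frac1{(p)_n}\prod_{i=0}^j(p)_{t_{i+1}-t_i}.$$

Fix $D$ and let $n$ be large. For $1\le i\le D$, let $E_i$ be the event that $\lfloor n/2\rfloor-iD$ and $\lceil n/2\rceil+iD$ are both cuts. The formula gives
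$$\mathbb P(E_i)\ge u^2,\qquad \mathbb P(E_i\cap E_j)\le(1+\eta_D)u^4\quad(i\ne j),$$
where $\eta_D\to0$ as $D\to\infty$, uniformly in $p\le p_0$. By Chebyshev's inequality, no $E_i$ occurs with probability at most $1/(Du^2)+\eta_D$.

If $t<n/2$ and $n-t$ are both cuts of $\Sigma$, then $r\circ\Sigma$ exchanges the first $t$ points with the last $t$ points. All these points then lie on even cycles. Thus each $E_i$ implies $Y\le2D^2+1$, which proves tightness.

We always have $Y\equiv n\pmod2$. Each set $\{Y=y\}$ with $y$ finite is closed in the product space. By tightness and the portmanteau theorem, we conclude:

> (∗) Along a subsequence of type (E) on which $n$ has fixed parity, under every limit law of $X_n$ the variable $Y$ is almost surely finite and has that parity.

### Necessity

Every subsequence has a further subsequence along which $q$, $n(1-q)$ and all $nq^k$ converge in the extended reals. Such a subsequence has one of the types (A)–(E).

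Suppose $X_n$ converges in distribution. If type (E) occurs, it occurs along integers of one parity. The integers of the other parity contain a subsequence of one of the types (A)–(E). By (8) and (∗), these two subsequences have different limit laws, a contradiction.

So only types (A)–(D) occur. Their limit laws are distinct, so only one type occurs, with one value of its parameters. Each type is defined by a collection of limit statements, and every subsequence has a further subsequence satisfying them. Hence the whole sequence satisfies them. This proves Theorem 3. ∎
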